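\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{Z}_{\geq0}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\scalar}[2]{\langle #1 , #2 \rangle}

\title{Loose edges and Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F25, 12E05, 13J15, 14B05}
\keywords{Newton polyhedron, loose edge, Hensel's lemma, regular local ring}

\begin{document}

\begin{abstract}
Let $f$ be an element of a regular local ring. Gwo\'zdziewicz, Hejmej and Schober proved that a coprime factorization of the restriction of $f$ to a loose edge of its Newton polyhedron lifts to the completion, provided that no variable divides the first factor. We give a short proof. Up to a monomial, $f$ divides a polynomial in a single Laurent monomial. Hensel's lemma splits this polynomial, and the splitting sorts the prime factors of $f$. The argument works in every Henselian regular local ring.
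\end{abstract}

\maketitle

\section{Introduction}

\textbf{Notation.}
Throughout, $(R,\fm,\bK)$ is a regular local ring with a regular system of parameters $x_1,\dots,x_n$, and $\widehat R$ is its completion. A bar means reduction modulo $\fm$. We write $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ for $\alpha\in\bZ^n$, and $\bK[X]=\bK[X_1,\dots,X_n]$. The ring of Laurent polynomials is $\bK[X^{\pm}]$.

\medskip
We use the terminology of \cite{GHS}. By \cite[Proposition~2.1]{CP}, a nonzero $f\in R$ has an expansion
\begin{equation}\label{eq:exp}
f=\sum_{\alpha\in S}a_\alpha x^\alpha,\qquad S\subset\bN^n \text{ finite},\quad a_\alpha\in R^\times .
\end{equation}
Its \emph{Newton polyhedron} is $\Delta(f)=\operatorname{conv}(S)+\bR^n_{\ge0}$. For $\xi\in\bR^n_{>0}$, let $\Delta(f)^\xi$ be the set where $\scalar{\xi}{\cdot}$ attains its minimum on $\Delta(f)$. These sets are the compact faces. Since $\Delta(f)$ is rational, each of them is given by some $\xi\in\bZ^n_{>0}$. The \emph{symbolic restriction} of $f$ to a compact face $E$ is
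\[
f|_E=\sum_{\alpha\in S\cap E}\overline a_\alpha X^\alpha\in\bK[X].
\]
A compact edge is \emph{loose} if no compact face of larger dimension contains it. We say that a factorization $f=gh$ \emph{lifts} a factorization $f|_E=GH$ if there are compact faces $E_1$ of $\Delta(g)$ and $E_2$ of $\Delta(h)$ with
\[
g|_{E_1}=G,\qquad h|_{E_2}=H,\qquad E=E_1+E_2 .
\]

Our purpose is a short proof of the main theorem of \cite{GHS}.

\begin{thm}[{\cite[Theorem~1.1]{GHS}}]\label{t:main}
Let $E$ be a loose edge of $\Delta(f)$, where $0\ne f\in R$. Suppose that $f|_E=GH$ with $G,H\in\bK[X]$ coprime, and that no variable divides $G$. Then this factorization lifts to a factorization $f=gh$ in $\widehat R$.
\end{thm}

The theorem has a companion for $f\in R[y]$, whose Newton polyhedron is taken with respect to $x_1,\dots,x_n,y$. An edge is \emph{descendant} if it has a direction vector $c$ with $c_1,\dots,c_n\ge0>c_{n+1}$.

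\begin{thm}[{cf.\ \cite[Theorem~1.5]{GHS}}]\label{t:monic}
Let $E$ be a descendant loose edge of $\Delta(f)$, where $0\neq f\in R[y]$. Suppose that $f|_E=GH$ with $G,H\in\bK[X][Y]$ coprime and $G$ monic of degree $d$ in $Y$. Then this factorization has exactly one lift $f=gh$ in $\widehat R[y]$ with $g$ monic of degree $d$.
\end{thm}

In \cite{GHS} uniqueness is stated for power series rings, and the condition $\deg g=d$ is left implicit. It is needed, because the last factor of $(y-x)(y+x)(y+1)$ can be put into either $g$ or $h$.

Both theorems follow from one statement. Let $c$ be a primitive lattice vector parallel to $E$. Write $c=c^+-c^-$, where $c^+,c^-\in\bN^n$ have disjoint supports, and put
\[
U=X^{c^+},\qquad V=X^{c^-}.
\]

\begin{thm}\label{t:hens}
Let $R$ be Henselian and let $E$ be a loose edge of $\Delta(f)$, where $0\ne f\in R$. Suppose that $f|_E=GH$ with $G,H\in\bK[X]$ coprime, and that each of $U,V$ is coprime to at least one of $G,H$. Then this factorization lifts to a factorization $f=gh$ in $R$, and $g,h$ are unique up to units.
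\end{thm}

For instance, if $f\in\bC\{x_1,\dots,x_n\}$, then the factors can be chosen convergent.

\section{Proofs if $R$ is Henselian}\label{sec:proof}

We use three textbook facts. A regular local ring has a polynomial ring as its associated graded ring, and it is a unique factorization domain \cite[Theorems~14.4 and~20.3]{Mat}. The third fact is Hensel's lemma in one variable \cite[Tag~04GG]{Stacks}:

\begin{quote}
Let $R$ be Henselian and $Q\in R[T]$, not necessarily monic. If $\overline Q=AB$ in $\bK[T]$, with $A$ monic and coprime to $B$, then $Q$ is the product of a monic polynomial with reduction $A$ and a polynomial with reduction $B$.
\end{quote}

In this section $R$, $f$, $E$ and $c$ are as in Theorem~\ref{t:hens}. Fix an expansion \eqref{eq:exp} and a vector $\xi\in\bZ^n_{>0}$ with $E=\Delta(f)^\xi$. Let $\alpha_0$ be the endpoint of $E$ from which $c$ points into $E$. We call $\scalar{\xi}{\alpha}$ the \emph{weight} of $x^\alpha$, and $\ini\varphi:=\varphi|_{\Delta(\varphi)^\xi}$ the \emph{initial form} of a nonzero $\varphi\in R$. Thus $\ini f=f|_E$. We first recall why initial forms behave as they do for power series.

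\begin{lem}\label{l:in}
Let $\varphi=\sum b_\alpha x^\alpha$ be a finite sum with $b_\alpha\in R$, whose monomials have weight at least $d$. If $\Phi=\sum_{\scalar{\xi}{\alpha}=d}\overline b_\alpha X^\alpha$ is nonzero, then $\ini\varphi=\Phi$. Moreover, $\ini(\varphi\psi)=\ini\varphi\cdot\ini\psi$ for all nonzero $\varphi,\psi\in R$.
\end{lem}

\begin{proof}
The ring $R'=R[z_1,\dots,z_n]/(z_1^{\xi_1}-x_1,\dots,z_n^{\xi_n}-x_n)$ is finite and free over $R$, and its only maximal ideal is $(z_1,\dots,z_n)$. So it is regular of dimension $n$, with graded ring $\bK[Z_1,\dots,Z_n]$. The leading form of $\varphi$ in this graded ring is $\Phi(Z_1^{\xi_1},\dots,Z_n^{\xi_n})$. Hence $\Phi$ depends only on $\varphi$, and an expansion with unit coefficients shows that it is $\ini\varphi$. Leading forms multiply because the graded ring is a domain.
\end{proof}

Looseness is used only in the next lemma.

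\begin{lem}\label{l:cone}
For each $\alpha\in S\setminus E$ there are $\tau\in\bQ$ and $0\neq\beta\in\bQ^n_{\ge0}$ such that $\alpha-\alpha_0=\tau c+\beta$.
\end{lem}

\begin{proof}
Suppose that $S-\alpha_0$ is not contained in the polyhedral cone $C=\bR c+\bR^n_{\ge0}$. Then some linear form $\scalar{\eta}{\cdot}$ is nonnegative on $C$ and negative at a point of $S-\alpha_0$. In particular $\eta\in\bR^n_{\ge0}$ and $\scalar{\eta}{c}=0$. Take the largest $s\ge0$ such that
\[
\scalar{\xi+s\eta}{\alpha-\alpha_0}\ge0\quad\text{for all }\alpha\in S .
\]
Equality holds for some $\alpha\in S$ with $\scalar{\eta}{\alpha-\alpha_0}<0$. This point is off the line through $E$, and the compact face $\Delta(f)^{\xi+s\eta}$ contains both it and $E$. That contradicts looseness.

So for each $\alpha\in S$ the condition $\beta:=\alpha-\alpha_0-\tau c\in\bR^n_{\ge0}$ has a real solution $\tau$. As a system of linear inequalities with integer coefficients, it has a rational solution too. If $\alpha\notin E$, then $\scalar{\xi}{\beta}>0$, so $\beta\ne0$.
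\end{proof}

Put $u=x^{c^+}$, $v=x^{c^-}$ and $t=x^c=u/v$. The following lemma reduces the problem to one variable.

\begin{lem}\label{l:norm}
There is a polynomial $Q\in R[T]$ with $\overline Q\ne0$ such that $f$ divides $Q(t)$ in $R[x_1^{-1},\dots,x_n^{-1}]$.
\end{lem}

\begin{proof}
Separating the terms of \eqref{eq:exp} that lie on $E$ from the others, write
\[
x^{-\alpha_0}f=P(t)+\varepsilon_1+\dots+\varepsilon_m ,
\]
where $P\in R[T]$, $\overline P\neq0$, and each $\varepsilon_j$ is a term $a_\alpha x^{\alpha-\alpha_0}$ with $\alpha\in S\setminus E$. Let $N\geq1$ be a common denominator of all the $\tau$ and $\beta$ given by Lemma~\ref{l:cone}. Then
\[
\varepsilon_j^N=b_jt^{k_j},\qquad\text{where } b_j=a_\alpha^Nx^{N\beta}\in\fm\ \text{ and }\ k_j=N\tau\in\bZ .
\]
Now we rationalize this sum of radicals. In indeterminates $Y_0,\dots,Y_m$, form the product over all $m$-tuples of complex $N$th roots of unity
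\[
\prod_{\zeta_1,\dots,\zeta_m}(Y_0+\zeta_1Y_1+\dots+\zeta_mY_m)=\Psi(Y_0,Y_1^N,\dots,Y_m^N).
\]
It has the displayed form because multiplying any of $Y_1,\dots,Y_m$ by an $N$th root of unity permutes the factors. Its coefficients are Galois invariant algebraic integers, so they lie in $\bZ$. It vanishes for $Y_0=-Y_1-\dots-Y_m$, so it is a multiple of $Y_0+\dots+Y_m$ in $\bZ[Y_0,\dots,Y_m]$. Put
\[
Q(T)=T^l\,\Psi\bigl(P(T),b_1T^{k_1},\dots,b_mT^{k_m}\bigr),
\]
with $l$ so large that $Q\in R[T]$. The substitution $Y_0=P(t)$, $Y_j=\varepsilon_j$ shows that $f$ divides $Q(t)$. Finally, $\overline Q=T^l\,\Psi(\overline P,0,\dots,0)=T^l\,\overline P^{\,N^m}\neq0$.
\end{proof}

\begin{lem}\label{l:prime}
If $p$ is a prime factor of $f$, then $\ini p$ divides a power of $U$, a power of $V$, or a power of an irreducible polynomial.
\end{lem}

\begin{proof}
By Hensel's lemma, $Q=Q_0Q_1\cdots Q_s$, where $\overline Q_0\in\bK^\times$ and, for $j\ge1$, $Q_j$ is monic and $\overline Q_j$ is a power of a monic irreducible polynomial $\pi_j\in\bK[T]$. Put $d_j=\deg Q_j$ and $q_j=v^{d_j}Q_j(u/v)\in R$. Since $u$ and $v$ have the same weight, Lemma~\ref{l:in} gives
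\[
\ini q_j=V^{d_j}\,\overline Q_j(U/V).
\]
By Lemma~\ref{l:norm}, $f$ divides a monomial times $q_0\cdots q_s$ in $R$. So $p$ divides some $x_i$ or some $q_j$, and $\ini p$ divides the irreducible polynomial $X_i$ or the polynomial $\ini q_j$.

For $j=0$, the form $\ini q_j$ is a constant times $V^{d_0}$. For $\pi_j=T$, it is $U^{d_j}$. In the remaining case it is a power of $\Pi=V^{e}\pi_j(U/V)$, where $e=\deg\pi_j$. As $c$ is part of a basis of $\bZ^n$, the element $\pi_j(X^c)$ is irreducible in $\bK[X^\pm]$. No variable divides $\Pi$, because the coprime monomials $U^e$ and $V^e$ both occur in it. Hence $\Pi$ is irreducible in $\bK[X]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hens}]
By Lemma~\ref{l:prime} and the hypotheses, the initial form of each prime factor of $f$ is coprime to $G$ or to $H$. Let $g$ be the product, with multiplicities, of the prime factors whose initial form is coprime to $H$, and let $h=f/g$. Then $\ini g$ is coprime to $H$, $\ini h$ is coprime to $G$, and
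\[
\ini g\cdot\ini h=GH .
\]
So $\ini g$ and $G$ divide each other. After moving a unit from $g$ to $h$ we have $\ini g=G$ and $\ini h=H$. The faces $E_1=\Delta(g)^\xi$, $E_2=\Delta(h)^\xi$ and $E$ are the convex hulls of the exponents of $G$, $H$ and $GH$. Therefore $E=E_1+E_2$, and existence is proved.

For uniqueness, let $f=gh$ be any lift, with faces $E_1,E_2$. Both $E_1+E_2$ and $\Delta(g)^\xi+\Delta(h)^\xi$ equal $E$. Comparing weights gives $E_1\subset\Delta(g)^\xi$ and $E_2\subset\Delta(h)^\xi$, and comparing lengths gives equality. Thus $\ini g=G$ and $\ini h=H$. The initial form of a prime factor $p$ of $f$ is not constant, so it divides only one of $G,H$. This decides whether the full power of $p$ in $f$ belongs to $g$ or to $h$.
\end{proof}

\begin{rem}
As noted in \cite{GHS}, each $E_i$ is a vertex or a loose edge parallel to $E$. Indeed, if $\eta\in\bR^n_{>0}$ is orthogonal to $c$, then $\Delta(g)^\eta+\Delta(h)^\eta=\Delta(f)^\eta=E$ by Lemma~\ref{l:cone}, so neither summand has dimension greater than one.
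\end{rem}

\section{Passing to the completion}

The ring $\widehat R$ is regular, with the same parameters and residue field as $R$, and it is Henselian \cite[Tag~04GM]{Stacks}. An expansion \eqref{eq:exp} in $R$ is also one in $\widehat R$. So completion changes neither $\Delta(f)$ nor $f|_E$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since no variable divides $G$, both $U$ and $V$ are coprime to $G$. Apply Theorem~\ref{t:hens} in $\widehat R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:monic}]
Choose $c$ with $c_{n+1}<0$. Then $U$ is a monomial in $X_1,\dots,X_n$, so it is coprime to the monic polynomial $G$. Also $V$ is a power of $Y$, so it is coprime to $G$ or to $H$. Theorem~\ref{t:hens}, applied in $\widehat R[\![y]\!]$, gives $f=g'h'$ with $\ini g'=G$ and $\ini h'=H$.

As $Y^d$ is a term of $\ini g'$, the image of $g'$ in $\bK[\![y]\!]$ is $y^d$ plus terms of higher order. We use the Weierstrass theorems \cite[Chapter~IV, Theorems~9.1 and~9.2]{Lang}. By preparation, $g'=wg$, where $w$ is a unit and $g\in\widehat R[y]$ is monic with reduction $y^d$. By division, each element of $\widehat R[\![y]\!]$ is uniquely of the form $qg+r$ with $r\in\widehat R[y]$ and $\deg r<d$.

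The residue of $w$ in $\bK$ is $1$, so $g$ and $h=wh'$ again form a lift. Euclidean division of $f$ by $g$ in $\widehat R[y]$ must agree with the Weierstrass division $f=hg$. Hence $h\in\widehat R[y]$. If $f=\tilde g\tilde h$ is another lift with $\tilde g$ monic of degree $d$, then $g$ divides $\tilde g$ in $\widehat R[\![y]\!]$ by Theorem~\ref{t:hens}. So $\tilde g-g$ is a multiple of $g$ of degree less than $d$, and it is zero.
\end{proof}

\section{Examples}

In both examples $R$ is Henselian, possibly of mixed characteristic.

\begin{ex}
Let $R$ have parameters $x,y$, let $\operatorname{char}\bK\neq2$, and take
\[
f=x^6-y^4+x^2y^3 .
\]
The only compact edge joins $(0,4)$ to $(6,0)$, so $u=x^3$ and $v=y^2$. Since $x^2y^3\notin(u,v)^2$, the element $f$ is not a quadratic form in $u,v$ over $R$. This is why Lemma~\ref{l:norm} passes to a multiple of $f$. Here $f/y^4=t^2-1+\varepsilon$ with $\varepsilon=x^2/y$ and $\varepsilon^2=xt$. We get
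\[
Q=(T^2-1)^2-xT,\qquad y^8Q(t)=f\cdot(x^6-y^4-x^2y^3).
\]
Hensel's lemma gives monic factors $Q_1,Q_2$ with reductions $(T-1)^2$ and $(T+1)^2$. Up to units, the factors of $f$ with initial forms $X^3-Y^2$ and $X^3+Y^2$ are $\gcd(f,q_1)$ and $\gcd(f,q_2)$.
\end{ex}

\begin{ex}
Let $R$ have parameters $x,y,z$. The element
\[
f=xyz+x^3y^3+x^3z^3+y^3z^3
\]
of \cite[Example~4.2]{GHS} has a loose edge from $(1,1,1)$ to $(3,3,0)$, with $t=x^2y^2/z$. One can take $N=1$ and $Q=T^2+T+xyz(x^3+y^3)$, for which $z^2Q(t)=xyf$. By Hensel's lemma $Q=(T+w)(T+1-w)$ with $w\in1+\fm$. Cancelling $xy$ gives
\[
f=\bigl(x^2y^2+wz\bigr)\bigl(xy+w^{-1}z^2(x^3+y^3)\bigr).
\]
\end{ex}

\section{Relation with known proofs}

Theorem~\ref{t:main} was proved for power series by Gwo\'zdziewicz and Hejmej \cite{GH} and extended to regular local rings by Schober \cite{Sch}; the paper \cite{GHS} treats both cases. These proofs build $g$ and $h$ term by term, as in the two-variable result \cite[Lemma~A1]{ALM}. To make each step solvable, \cite{GHS} constructs a special basis of $\bR^n$ (Lemma~2.3), a grading by $\bN^{n-1}$ and a monoid of admissible weights. It then counts lattice points to find the dimensions of the graded pieces (Lemma~2.4) and applies an exact sequence (Lemma~2.5). Two more lemmas handle the monic case, and the recursion is repeated for general $R$.

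Section~\ref{sec:proof} needs none of these steps, because it only groups the prime factors that $f$ already has. Two ingredients are taken from \cite{GHS}. Our Lemma~\ref{l:cone} is the dual form of their Lemma~2.1 and is proved by the same tilting of a supporting hyperplane. The use of Weierstrass preparation for Theorem~\ref{t:monic} is also theirs.

\medskip
The closest argument to ours is the proof of the following special case, due to Rond and Schober.

\begin{thm}[{\cite{RS}}]
Let $f\in\bK[\![x_1,\dots,x_n]\!][y]$ be an irreducible Weierstrass polynomial of degree $d$. If $\Delta(f)$ has a loose edge $E$ ending at $(0,\dots,0,d)$, then $f|_E$ is not a product of two nonconstant coprime polynomials.
\end{thm}

They replace the $x_i$ by powers, rescale $y$ by a monomial, and apply Hensel's lemma to the resulting monic polynomial in $y$. They then descend to the original ring using a product over roots of unity and a greatest common divisor. So the combination of Hensel's lemma, a norm and divisibility already appears in \cite{RS}. For a general loose edge there is no distinguished variable in which $f$ is a monic polynomial. Our contribution is to take a norm of $f$ first. This produces a polynomial in $t=x^c$ over $R$ itself, and no descent is needed.

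Earlier versions of the criterion, in characteristic zero, were obtained in \cite{GBGP} by toric geometry and Zariski's Main Theorem, and in \cite{ACLM} by a generalization of Newton's method.

\section*{Appendix: A constructive proof of Theorem~\ref{t:main}}

Nothing above depends on this appendix. It shows that Theorem~\ref{t:main} also follows quickly from Lemmas~\ref{l:in} and~\ref{l:cone} without Hensel's lemma or unique factorization in $R$. We keep the successive approximation of \cite{ALM,GHS}, but replace the dimension count by a B\'ezout identity in one variable.

\begin{proof}
Assume that $R$ is complete, and keep $\xi$, $\alpha_0$ and $C=\bR c+\bR^n_{\ge0}$ from Section~\ref{sec:proof}. The convex hulls $E_1,E_2$ of the exponents of $G,H$ have sum $E$. Hence
\[
G=X^{\alpha_1}G_0(X^c),\qquad H=X^{\alpha_2}H_0(X^c),
\]
where $\alpha_1,\alpha_2\in\bN^n$ have sum $\alpha_0$, and $G_0,H_0\in\bK[T]$ are coprime with nonzero constant terms. Thus $E_1=[\alpha_1,\alpha_1+rc]$, where $r=\deg G_0$.

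For $i=0,1,2$ and $k\ge0$, let $I_{i,k}\subset R$ be the ideal generated by the $x^\alpha$ with $\alpha\in\bN^n$, $\alpha-\alpha_i\in C$ and $\scalar{\xi}{\alpha-\alpha_i}\ge k$. Then $I_{1,k}I_{2,l}\subset I_{0,k+l}$ and $\fm I_{0,k}\subset I_{0,k+1}$. Lift $G,H$ term by term to $g_0,h_0\in R$. By Lemma~\ref{l:cone}, $f-g_0h_0\in I_{0,1}$. We claim that
\begin{equation}\label{eq:bezout}
I_{0,k}\subset h_0I_{1,k}+g_0I_{2,k}+I_{0,k+1}.
\end{equation}

Let $x^\alpha$ be a generator of $I_{0,k}$, with $\alpha=\alpha_0+\tau c+\beta$ and $\beta\in\bR^n_{\ge0}$. The segment $E_1+\beta\subset\bR^n_{\ge0}$ lies on the line $\alpha-\alpha_2+\bR c$. So it contains $\alpha-\alpha_2+jc$ for $r$ consecutive integers $j$. The corresponding powers $T^j$ span $\bK[T^\pm]/(G_0)$, where $H_0$ is invertible. Hence $1=AH_0+BG_0$, with $A$ a linear combination of these powers and $B\in\bK[T^\pm]$. This gives
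\[
X^\alpha=X^{\alpha-\alpha_2}A(X^c)\cdot H+X^{\alpha-\alpha_1}B(X^c)\cdot G .
\]
The coefficient of $H$ is a polynomial by the choice of the integers $j$. Since no variable divides $G$, so is the coefficient of $G$. Their term by term lifts lie in $I_{1,k}$ and $I_{2,k}$, and the lifted identity holds modulo $\fm I_{0,k}$. This proves \eqref{eq:bezout}.

Let $k\ge1$, and suppose that $g_{k-1}\in g_0+I_{1,1}$ and $h_{k-1}\in h_0+I_{2,1}$ satisfy $f-g_{k-1}h_{k-1}\in I_{0,k}$. By \eqref{eq:bezout}, this difference equals $h_0\gamma+g_0\delta$ modulo $I_{0,k+1}$, with $\gamma\in I_{1,k}$ and $\delta\in I_{2,k}$. For $g_k=g_{k-1}+\gamma$ and $h_k=h_{k-1}+\delta$ we get $f-g_kh_k\in I_{0,k+1}$. The ideals $I_{i,k}$ are $\fm$-adically closed and tend to zero as $k\to\infty$. So the limits $g\in g_0+I_{1,1}$ and $h\in h_0+I_{2,1}$ exist, and $f=gh$. By Lemma~\ref{l:in}, $\ini g=G$ and $\ini h=H$.
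\end{proof}

\end{document}
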